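\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sat}{sat}

\begin{document}

\title{Linear-Time Minimax Calibration of Pyragas Delayed-Feedback Control in the Sprott Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a global method, with proved error bounds, for calibrating the gain $K$, delay $T$ and variable resistor $R_v$ of the Sprott circuit under Pyragas control. Earlier work fitted these parameters by gradient descent without a guarantee. Our method needs no simulation, initial guess or initial history, and it processes $n$ noisy voltage samples in $O(n)$ operations. For records on which the diode switches and the limiter is inactive, we prove that the voltage determines all three parameters if and only if the control is not identically zero. If the control has amplitude $\rho$, the errors in $R_v$, $T$ and $K$ are at most of order $n^{-1/2}\rho^{-1}$, $n^{-1/2}\rho^{-2}$ and $n^{-1/2}\rho^{-3}$. Recording the control as well gains one power of $\rho$ in each. Whenever the circuit has a nondegenerate periodic orbit to target, matching lower bounds show that no method improves on our rates. This quantifies how suppressing chaos destroys the information needed for calibration. All results are analytical.
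\end{abstract}

\section{Introduction}
Chaotic circuits serve as signal sources in communication \cite{Cuomo} and as test systems for nonlinear control. In both roles a model is useful only after its parameters have been matched to measurements. It therefore matters whether the measurements determine those parameters, and how accurately.

Ott, Grebogi and Yorke showed that small perturbations can stabilize an unstable periodic orbit \cite{OGY}. Pyragas achieved this by feeding back the difference between a signal and its delayed copy \cite{Pyragas}. Just et al.\ later described the periodic motion that appears when the delay slightly misses the period \cite{Just}.

The Sprott circuit \cite{Sprott} is well suited to such studies because a piecewise-linear model describes it closely \cite{Kiers}. Kabir et al.\ \cite{Kabir} calibrated its Pyragas-controlled version against digitized traces. They reported that stochastic gradient descent (SGD) over $(K,T,R_v)$ fits better than a grid search over $(K,T)$. They gave no error bound, and they listed local minima and simulation cost as limitations. Their best fit lies at a corner of the search box.

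General methods for delay equations do not close this gap. Adjoint-based descent \cite{Stephany} is a local search, and the error bounds for Gaussian-process inference in \cite{Zhao} concern the approximation of derivatives. Furtat and Orlov \cite{Furtat} prove convergence of an adaptive identifier, but they assume identifiability, a persistently exciting input and a known finite list of possible delays. The finite-sample guarantees of Boussard et al.\ \cite{Boussard} require known delays and nondegenerate process noise. A Pyragas loop has no external excitation, and its control signal is designed to disappear.

Two earlier ideas enter our approach. The first is to fit an integrated form of the equation. This is established for ordinary differential equations \cite{Dattner,Bortz}, where it gives the rate $n^{-1/2}$ under an identifiability condition \cite{Dattner}, and for linear delay systems \cite{Ollivier}. The second is to identify delays from a loss of smoothness, produced by an input in \cite{Orlov} and by incompatible initial data in \cite{Ding}. Here the circuit's own diode produces it.

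This study has three aims: (1) to prove global identifiability from one finite voltage record, (2) to calibrate in linear time with error bounds that remain valid as the control vanishes, and (3) to show that these bounds are optimal. The main new tool is a stability estimate, Proposition~\ref{prop:stab}, that is uniform over chaotic, transient and periodic records. To our knowledge, neither this estimate nor the resulting rates were known.

\section{Theory}
We use the model of \cite{Kabir} in dimensionless time $t$:
\begin{equation}
x'''+ax''+x'-D(x)=-b(V_0+u). \label{eq:model}
\end{equation}
Here $x$ is the capacitor voltage, $a=R/R_v$ with $R=47\,\mathrm{k}\Omega$, $b=47/157$ and $V_0=0.25\,$V. The diode term is $D(x)=6\max(-x,0)$. The control is
\begin{equation}
u=\sat(K\Delta_Tx),\qquad \Delta_Tx(t)=x(t-T)-x(t),
\end{equation}
where the limiter $\sat$ clips to $[-V_0,V_0]$.

The unknown $\theta=(a,K,T)$ lies in a box
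\[
\Theta=[a_-,a_+]\times[K_-,K_+]\times[T_-,T_+]\subset(0,\infty)^3
\]
with nonempty interior, $a_+\le1$ and $T_+-T_-\le1$. The SGD box of \cite{Kabir}, with $R_v\in[60,100]\,\mathrm{k}\Omega$, $K\in[0.05,0.25]$ and $T\in[6,7]$, is an example. On $\Theta$, errors in $a$ and in $R_v$ are comparable.

The record occupies $[0,L]$ with $L\ge4T_++6$, which is $L\ge34$ for that box. Put
\[
J=[T_+,L],\qquad W=[3T_++1,L-1].
\]
Fix any constants $B,\gamma>0$. A pair $(\theta,x)$ with $\theta\in\Theta$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $x\in C^2[0,L]$, $x''$ is Lipschitz, and $|x^{(j)}|\le B$ for $0\le j\le3$.
\item[(A2)] On $J$, equation \eqref{eq:model} holds and $|K\Delta_Tx|\le V_0$.
\item[(A3)] $|x|+|x'|\ge\gamma$ on $[0,L]$, and $x$ has a zero $z\in[2T_++3,L-T_+-3]$.
\end{itemize}
Condition (A3) says that the diode switches and that the crossings are transversal. Condition (A2) says that the limiter is inactive. In the SGD box this is automatic if the peak-to-peak voltage is at most $1\,$V. By the Arzel\`a--Ascoli theorem, the admissible pairs form a compact subset of $\Theta\times C^2[0,L]$.

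Write $\|f\|_H$ for the supremum of $|f|$ on an interval $H$. The \emph{control amplitude} is
\begin{equation}
\rho=\|u\|_W .
\end{equation}
We also use the weak norm
\[
\|f\|_{*,H}=\min\{\|Y\|_H:\ Y''''=f\},\qquad \|f\|_*=\|f\|_{*,J}.
\]
It is at most a constant times $\|f\|_H$, and it does not increase when $H$ shrinks. Convergence in this norm implies convergence as distributions.

For a candidate $\tilde\theta=(\tilde a,\tilde K,\tilde T)\in\Theta$, write $\delta a=\tilde a-a$, and likewise $\delta K$, $\delta T$ and $\delta\theta$. Substituting the true voltage into the candidate's equation, without the limiter, leaves the residual
\begin{equation}
r=\delta a\,x''+b(\tilde K\Delta_{\tilde T}x-K\Delta_Tx). \label{eq:res}
\end{equation}
We write $r_{\rm sat}$ for the same expression with $\tilde K\Delta_{\tilde T}x$ replaced by $\sat(\tilde K\Delta_{\tilde T}x)$.

\section{Methodology}
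\subsection{Data Model and Preprocessing}
The sampling times $t_1,\dots,t_n$ cut $[0,L]$ into gaps of length at most $2L/n$. We observe
\begin{equation}
y_i=x(t_i)+\xi_i+e_i,\qquad |e_i|\le\beta .
\end{equation}
The $\xi_i$ are independent $N(0,\sigma^2)$ variables with $\sigma>0$. The $e_i$ are arbitrary deterministic errors, such as those of digitizing a figure.

We treat two settings, labelled by an exponent $p$.
\begin{itemize}
\item $p=3$: only the voltage is recorded.
\item $p=2$: the control is also recorded, as in the SGD loss of \cite{Kabir}. It has the same sampling times and error model, with independent noise. Before time $T_+$ it may be any signal bounded by $V_0$.
\end{itemize}
Define
\begin{equation}
\varepsilon=n^{-1/2}+\beta,\qquad \kappa=\min(1,\varepsilon/\rho^{p}),
\end{equation}
with $\kappa=1$ if $\rho=0$. Unless stated otherwise, $C$ denotes constants depending only on $\Theta,L,B,\gamma,\sigma$.

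Let $m=\lfloor\sqrt n\rfloor$ and $h=L/m$. We divide the record into $m$ blocks of length $h$. For $m\ge4$ each block holds at least $m/4$ samples. The step functions of block means are denoted by $\bar y$ for the voltage and $\bar u$ for the control.

\subsection{Calibration Using Linear Programming}
Let $\I f(t)=\int_{T_+}^tf$. Integrating the candidate's equation four times, and its control law once, leads to
\begin{align*}
\Phi_{\tilde\theta}[y]&=\I y+\tilde a\I^2y+\I^3y\\
&\quad+\I^4\big(bV_0-D(y)+b\tilde K\Delta_{\tilde T}y\big),\\
\Psi_{\tilde\theta}[y,w]&=\I(\tilde K\Delta_{\tilde T}y-w).
\end{align*}
On exact data,
\begin{equation}
\Phi_{\tilde\theta}[x]''''=r,\qquad b\,\Psi_{\tilde\theta}[x,u]'=r-\delta a\,x''. \label{eq:exact}
\end{equation}
The unknown initial values contribute only a cubic polynomial to $\Phi$. We therefore use the loss
\begin{equation}
\mathcal L(\tilde\theta)=\min_{\deg\pi\le3}\ \max_{t\in J\cap h\mathbb Z}\big|\Phi_{\tilde\theta}[\bar y](t)-\pi(t)\big|. \label{eq:loss}
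\end{equation}
When $p=2$, $\mathcal L$ is the larger of \eqref{eq:loss} and the maximum of $|\Psi_{\tilde\theta}[\bar y,\bar u]|$ on the same grid. For fixed $\tilde T$, both $\Phi$ and $\Psi$ are affine in $(\tilde a,\tilde K)$. Minimizing $\mathcal L$ is then a linear program, which gives the algorithm in Fig.~\ref{fig:alg}.

\begin{figure}[t]
\caption{Calibration by Linear Programming.}
\label{fig:alg}
\begin{algorithmic}[1]
\State \textbf{Input:} the samples and the box $\Theta$
\State Form the block means
\For{each $\tilde T\in[T_-,T_+]\cap h\mathbb Z$}
\State Evaluate the integrals in $\Phi$ (and $\Psi$) on the grid
\State Minimize $\mathcal L$ over $\tilde a\in[a_-,a_+]$, $\tilde K\in[K_-,K_+]$
\EndFor
\State \textbf{Output:} the triple $\hat\theta=(\hat a,\hat K,\hat T)$ of least loss, and $\hat R_v=R/\hat a$
\end{algorithmic}
\end{figure}

\section{Results and Discussion}
We first state the accuracy of the method. We then study diode switching, exact data, nearly exact fits and noisy data in turn, and finish with optimality and a comparison with SGD.

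\subsection{Calibration Accuracy}
\begin{theorem}\label{thm:upper}
There is $n_0$, depending only on $\Theta$ and $L$, such that for $n\ge n_0$ and every admissible pair the algorithm uses $O(n)$ arithmetic operations and satisfies
\begin{equation}
\begin{aligned}
\E|\hat K-K|&\le C\kappa,\\
\E|\hat T-T|&\le C(\varepsilon+\rho\kappa),\\
\E|\hat a-a|&\le C(\varepsilon+\rho^2\kappa).
\end{aligned}\label{eq:rates}
\end{equation}
Moreover, let $\hat x$ solve \eqref{eq:model} with parameters $\hat\theta$, starting from the true past at the left end of $W$. Then $\E\|\hat x-x\|_W\le C\varepsilon$ for every value of $\rho$.
\end{theorem}

Pyragas control presupposes a periodic orbit to stabilize. For the lower bound we assume that there is a nondegenerate one.
\begin{itemize}
\item[(P)] For some $a_0\in(a_-,a_+)$, equation \eqref{eq:model} with $u=0$ has a solution $x_0$ of period $P_0\in(T_-,T_+)$. It has a zero, it satisfies the bounds in (A1) and (A3) strictly, and its Floquet multiplier $1$ is algebraically simple.
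\end{itemize}

\begin{theorem}\label{thm:lower}
Assume (P). There are $c,\rho_0>0$, independent of $n$ and $\beta$, with the following property. Let $\varepsilon\le\rho\le\rho_0$. For every estimator, the worst-case expected errors in $K$, $T$ and $a$ are at least
\[
c\kappa,\qquad c(\varepsilon+\rho\kappa),\qquad c(\varepsilon+\rho^2\kappa).
\]
The worst case is taken over $|e_i|\le\beta$ and over admissible pairs with control amplitude in $[\rho/2,2\rho]$.
\end{theorem}

Table~\ref{tab:rates} lists the rates for $\beta=0$. The rows for arbitrary $\rho$ follow by maximizing \eqref{eq:rates}, and the worst amplitude is $\rho=\varepsilon^{1/p}$.

\begin{table}[t]
\caption{Error rates for $\beta=0$, optimal under (P).}
\label{tab:rates}
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{llccc}
\hline
Data & Amplitude & $R_v$ & $T$ & $K$\\
\hline
$x$ & $\rho\ge n^{-1/6}$ & $n^{-1/2}\rho^{-1}$ & $n^{-1/2}\rho^{-2}$ & $n^{-1/2}\rho^{-3}$\\
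$x$ & arbitrary & $n^{-1/3}$ & $n^{-1/6}$ & $1$\\
$x,u$ & $\rho\ge n^{-1/4}$ & $n^{-1/2}$ & $n^{-1/2}\rho^{-1}$ & $n^{-1/2}\rho^{-2}$\\
$x,u$ & arbitrary & $n^{-1/2}$ & $n^{-1/4}$ & $1$\\
\hline
\end{tabular}
\end{table}

\subsection{Diode Switching}
\begin{lemma}\label{lem:jump}
(i) An admissible $x$ is $C^3$ on $J$, with $|x''''|\le C$. Inside $J$, the jump $\mu(t)$ of $x''''$ equals $6|x'(t)|>0$ at zeros of $x$ and vanishes elsewhere.

(ii) Suppose $|f''|\le B$ and $|f|+|f'|\ge\gamma/2$ on a subinterval of $[0,L]$. Then $f$ has at most $C$ zeros, and $\{|f|\le\lambda\}$ has measure at most $C\lambda$ for all $\lambda>0$.
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:model} gives
\[
x''''=-ax'''-x''-bK\Delta_Tx'-6x'\one_{x<0}.
\]
Only the last term jumps, and it jumps by $6|x'|$ for either direction of crossing. For (ii), cut the interval into at most $C$ pieces of length at most $\gamma/(8B)$. If $|f|\le\gamma/4$ somewhere on a piece, then $|f'|\ge\gamma/8$ on the whole piece. Both claims follow.
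\end{proof}

\begin{lemma}\label{lem:zeros}
An admissible $x$ cannot have four distinct zeros in $J$ with successive gaps at most $1$.
\end{lemma}
\begin{proof}
All zeros are simple. Four such zeros would therefore give consecutive zeros $z_1<z_2<z_3$, with gaps at most $1$, such that $x>0$ on $(z_1,z_2)$ and $x<0$ on $(z_2,z_3)$.

Parametrize each of these two intervals linearly by $s\in[0,1]$, and let $S(s)=3s^2-2s^3$. Put $\phi=S$ on the first interval and $\phi=1-S$ on the second. Then $\phi\ge0$ is continuous, $\phi(z_1)=\phi(z_3)=0$, and $\phi'=x=0$ at all three points. Multiply \eqref{eq:model} by $\phi$ and integrate by parts on each interval. The boundary terms vanish or cancel, so
\[
\int_{z_1}^{z_3}x\psi=-b\int_{z_1}^{z_3}\phi\,(V_0+u)\le0,
\]
where $\psi=-\phi'''+a\phi''-\phi'+6\phi\one_{x<0}$.

For an interval of length $\ell\le1$, set
\[
g(s)=12+a\ell(6-12s)-6\ell^2s(1-s).
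\]
Since $a\le1$, we have $g\ge10.5$ for $s\le\frac12$ and $g\ge4.5$ for $s\ge\frac12$. On the first interval, $\ell^3\psi=g>0$. On the second, $\ell^3\psi=-g+6\ell^3(1-S)<0$, because $6(1-S)$ is at most $6$ and $3$ on the respective halves. Hence $\int x\psi>0$, a contradiction.
\end{proof}

\subsection{Calibration with Exact Data}
\begin{proposition}\label{prop:id}
Let $(\theta,x)$ be admissible and $\tilde\theta\in\Theta$. Then $r\equiv0$ on $J$ if and only if $\delta a=\delta T=0$ and $\delta K\,u\equiv0$ on $J$. Thus, among admissible pairs, $x$ determines $\theta$ exactly when $u\not\equiv0$ on $J$.
\end{proposition}
\begin{proof}
Sufficiency is clear. Suppose $r\equiv0$. The second term of \eqref{eq:res} is $C^2$, while $x''$ is not $C^2$ at the zero $z$ of (A3). Hence $\delta a=0$. Taking jumps of fourth derivatives in \eqref{eq:res} now gives
\[
\tilde K\mu(t-\tilde T)=K\mu(t-T)+\delta K\,\mu(t)
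\]
whenever all three arguments are inside $J$.

Let $s$ be a zero with $|s-z|\le2$, and recall that $\mu\ge0$ and $|\delta T|\le1$. If $\delta K\ge0$, taking $t=s+T$ shows that $s-\delta T$ is a zero. If $\delta K<0$, taking $t=s+\tilde T$ shows that $s+\delta T$ is a zero. By (A3), all arguments used are inside $J$. Three such steps from $z$ contradict Lemma~\ref{lem:zeros} unless $\delta T=0$. Then $r=b\,\delta K\,u/K$.
\end{proof}

\subsection{Stability as the Control Vanishes}
Noisy data control the residual at the rate $n^{-1/2}$ only in a weak norm. We first show that this norm controls solutions of the linearized circuit. Put
\[
H_j=[T_++\tfrac12+jT,\ L-\tfrac12],\qquad H=H_0 .
\]
Then $H_2$ contains $W$ with a margin of $\frac12$ on each side. We use the standard interpolation inequality
\begin{equation}
\|f^{(j)}\|\le C\big(d^{-j}\|f\|+d^{k-j}\|f^{(k)}\|\big), \label{eq:interp}
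\end{equation}
valid for $0<j<k\le6$ and $0<d\le1$ on intervals of length at least $1$.

\begin{lemma}\label{lem:smooth}
Let $v\in C^2(H)$ satisfy
\begin{equation}
v'''+av''+v'+bK\Delta_Tv=-qv\quad\text{on }H_1, \label{eq:lin}
\end{equation}
where the supremum norm and total variation of $q$ are at most $C$. Then $\|v\|_{H_2}+\|v'\|_{H_2}\le C\|v\|_{*,H}$.
\end{lemma}
\begin{proof}
Choose $Y$ with $Y''''=v$ and $\|Y\|_H=\nu:=\|v\|_{*,H}$. Below, norms are taken on $H_1$. Put $M=\|Y'''\|$ and
\[
G=Y'''+aY''+Y'+bK\Delta_TY .
\]
Then $G''''=-qY''''$. Integration by parts against $dq$ shows that $G'''$ oscillates by at most $CM$. From its definition, $G$ has a third antiderivative $\Gamma$ with $\|\Gamma\|\le C\nu$. The mean value theorem for a sixth difference of $\Gamma$ gives a point where $|G'''|\le C\nu$. Hence $\|G'''\|\le C(M+\nu)$.

Applying \eqref{eq:interp} to $\Gamma$ and to $Y$ gives
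\begin{align*}
\|G\|&\le C(d^{-3}\nu+d^3M),\\
\|Y'\|+\|Y''\|&\le C(d^{-2}\nu+dM).
\end{align*}
The definition of $G$ then yields $M\le C(d^{-3}\nu+dM)$. A small fixed $d$ gives $M\le C\nu$. So $Y$, $G$ and their first three derivatives are bounded by $C\nu$ on $H_1$. Finally,
\begin{align*}
v&=G'-aY'''-Y''-bK\Delta_TY',\\
v'&=G''-av-Y'''-bK\Delta_TY''.
\end{align*}
For $t\in H_2$ both $t$ and $t-T$ lie in $H_1$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:stab}
For all admissible $(\theta,x)$ and all $\tilde\theta\in\Theta$,
\begin{align}
\rho^3|\delta K|&\le C\|r\|_*, \label{eq:s1}\\
\rho^2|\delta K|&\le C(\|r\|_*+|\delta a|), \label{eq:s2}\\
|\delta T|&\le C(\|r\|_*+\rho|\delta K|), \label{eq:s3}\\
|\delta a|&\le C(\|r\|_*+\rho^2|\delta K|), \label{eq:s4}\\
\|r_{\rm sat}\|_W&\le C\|r\|_*. \label{eq:s5}
\end{align}
\end{proposition}
\begin{proof}
Otherwise there is a sequence of triples $(\theta,x,\tilde\theta)$ whose $k$th member violates one inequality with $C=k$. We omit the index $k$. The left sides are bounded, so $\|r\|_*\to0$. By compactness we may assume that the triples converge to $(\theta_\infty,x_\infty,\tilde\theta_\infty)$, with $x\to x_\infty$ in $C^2[0,L]$. By \eqref{eq:model}, the convergence also holds in $C^3(J)$. The limiting residual is zero, so Proposition~\ref{prop:id} gives $\delta a\to0$ and $\delta T\to0$.

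To reach a contradiction, we prove all five inequalities along a subsequence with a constant independent of $k$. Here constants may depend on the sequence, and $\asymp$ means equality up to such constants.

\smallskip
\emph{Case 1: the limiting control is not identically zero on $J$.} Then $\delta\theta\to0$ by Proposition~\ref{prop:id}. Also $\delta\theta\ne0$, since an inequality is violated. Pass to a subsequence on which $\delta\theta/|\delta\theta|$ tends to a unit vector $(a_1,K_1,T_1)$. Then $r/|\delta\theta|$ converges uniformly on $J$ to
\[
a_1x_\infty''+bK_1\Delta_{T_\infty}x_\infty-bK_\infty T_1\,x_\infty'(\cdot-T_\infty).
\]
Suppose this function is zero, and let $z$ be the zero of $x_\infty$ in (A3). Near $z$ the last two terms are $C^2$ and $x_\infty''$ is not, so $a_1=0$. Near $z+T_\infty$ the middle term is $C^3$ and $x_\infty'(\cdot-T_\infty)$ is not, so $T_1=0$. Then $K_1=0$ too, which is impossible. Hence $|\delta\theta|\le C\|r\|_*$ for large $k$, and all five inequalities follow.

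\smallskip
\emph{Case 2: the limiting control is zero on $J$.} Now $x_\infty$ has period $T_\infty$ on $[T_+-T_\infty,L]$. Since $W$ is longer than $T_+$, $x_\infty$ has a simple zero $z_*$ inside $W$. In this case $\delta K$ need not tend to zero.

\emph{Step 1: separating the phase lag.} Because $x_\infty'(z_*)\ne0$ and $\Delta_Tx\to0$ on $J$, for large $k$ there is $\alpha$ with
\[
x(z_*-\alpha)=x(z_*-T),\qquad |\alpha|\le C\rho\to0 .
\]
Define
\[
v(t)=x(t-T)-x(t-\alpha),\qquad \nu=\|v\|_{*,H}.
\]
Then $v(z_*)=0$, and $v\to0$ in $C^1$ on $H^+=[T_++\frac14,L-\frac14]$. Subtracting \eqref{eq:model} at the times $t-T$ and $t-\alpha$ shows that $v$ satisfies \eqref{eq:lin} with
\[
q(t)=6\int_0^1\one\{x(t-\alpha)+\lambda v(t)<0\}\,d\lambda .
\]
The functions $x(\cdot-\alpha)+\lambda v$ are convex combinations of translates of $x$. They tend to $x_\infty$ in $C^1(H)$, uniformly in $\lambda$. Lemma~\ref{lem:jump}(ii) bounds their number of zeros, and hence the variation of $q$. Lemma~\ref{lem:smooth} and the identity $u=K(\Delta_\alpha x+v)$ now give
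\begin{equation}
\|v\|_{H_2}+\|v'\|_{H_2}\le C\nu,\qquad \rho\le C(|\alpha|+\nu). \label{eq:v}
\end{equation}

\emph{Step 2: expanding the residual.} Put
\begin{equation}
\tilde\alpha=K\alpha/\tilde K,\qquad \eta=\tilde\alpha-\alpha=-\alpha\,\delta K/\tilde K, \label{eq:eta}
\end{equation}
and $s=\delta T-\eta$, so that $s\to0$. Since $x(t-T-\eta)=x(t-\tilde\alpha)+v(t-\eta)$, on $H$ we have
\begin{align*}
\tilde K\Delta_{\tilde T}x-K\Delta_Tx
&=\tilde K(\Delta_sx)(\cdot-T-\eta)\\
&\quad+(\tilde K\Delta_{\tilde\alpha}x-K\Delta_\alpha x)\\
&\quad+\delta K\,v+\tilde K\Delta_\eta v .
\end{align*}
The first term is $-\tilde Ks(x_\infty'+o(1))$ uniformly. The second is $K\alpha[f(\tilde\alpha)-f(\alpha)]$, where $f(\tau)=-\int_0^1x'(t-\lambda\tau)\,d\lambda$. As $x''''$ is bounded, $f'(\tau)=x''/2-\tau x'''/3+O(\tau^2)$. Therefore
\begin{multline}
\tilde K\Delta_{\tilde\alpha}x-K\Delta_\alpha x\\
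=K\alpha\eta\Big[\frac{x''}2-\frac{(\alpha+\tilde\alpha)x'''}6+O(\alpha^2)\Big]. \label{eq:taylor}
\end{multline}
Define
\begin{gather*}
c_1=-b\tilde Ks,\qquad c_2=\delta a+bK\alpha\eta/2,\\
c_3=-bK\alpha\eta(\alpha+\tilde\alpha)/6,\\
N=|c_1|+|c_2|+|c_3|+|\delta K|\nu .
\end{gather*}
Since $\alpha$ and $\tilde\alpha$ have the same sign,
\begin{equation}
|\alpha\eta|\asymp|\delta K|\alpha^2,\qquad |c_3|\asymp|\delta K||\alpha|^3. \label{eq:sizes}
\end{equation}

The term $\Delta_\eta v$ is negligible in the weak norm. It vanishes if $\alpha=0$. Otherwise choose $Y$ on $H^+$ with $Y''''=v$ and $\|Y\|_H=\nu$. Let $d=|\alpha|^{2/3}$, so that $|\eta|\le d$ for large $k$. Taylor's formula and \eqref{eq:interp} give
\begin{align*}
\|\Delta_\eta v\|_{*,H}&\le\sum_{j=1}^3|\eta|^j\|Y^{(j)}\|_H+\eta^4\|v\|_{H^+}\\
&\le C\frac{|\eta|}{d}\big(\nu+d^4\|v\|_{H^+}\big)\\
&\le C|\delta K|\big(|\alpha|^{1/3}\nu+|\alpha|^3\|v\|_{H^+}\big)=o(N).
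\end{align*}
The remainder in \eqref{eq:taylor} is $O(|\delta K|\alpha^4)=o(N)$. Thus, in the norm $\|\cdot\|_{*,H}$,
\begin{equation}
r=c_1x_\infty'+c_2x_\infty''+c_3x_\infty'''+b\,\delta K\,v+o(N). \label{eq:expand}
\end{equation}

\emph{Step 3: the four terms cannot cancel.} We claim that $N\le C\|r\|_*$ for large $k$. If not, take a subsequence with $N>0$, $\|r\|_*/N\to0$ and $c_j/N\to\bar c_j$. By \eqref{eq:expand}, $w=b\,\delta K\,v/N$ converges in $\|\cdot\|_{*,H}$ to the Lipschitz function
\[
w_\infty=-(\bar c_1x_\infty'+\bar c_2x_\infty''+\bar c_3x_\infty''').
\]
By \eqref{eq:v}, $w$ is bounded in $C^1(W)$. The convergence is therefore uniform on $W$, and $w_\infty(z_*)=0$.

Each $w$ solves \eqref{eq:lin}, with right side uniformly bounded on $W$. Passing to the limit as distributions gives
\[
w_\infty'''+a_\infty w_\infty''+w_\infty'+bK_\infty\Delta_{T_\infty}w_\infty\in L^\infty(W).
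\]
The last two terms are bounded, so $w_\infty''+a_\infty w_\infty'$ is Lipschitz on $W$. Hence $w_\infty''$ is bounded, $w_\infty'$ is Lipschitz, and $w_\infty\in C^2(W)$.

At $z_*$, the function $x_\infty'''$ is not $C^1$, whereas $x_\infty'$ and $x_\infty''$ are. So $\bar c_3=0$. Next, $x_\infty''$ is not $C^2$ there, whereas $x_\infty'$ is. So $\bar c_2=0$. Finally $w_\infty(z_*)=0$ gives $\bar c_1=0$. Thus $w_\infty=0$, and $|\delta K|\nu/N=\|w\|_{*,H}/b\to0$. All four summands of $N$ are then $o(N)$, which is impossible.

\emph{Step 4: conclusion.} By \eqref{eq:v}, \eqref{eq:eta}, \eqref{eq:sizes}, $\nu\to0$ and $|\alpha|\le C\rho$,
\begin{align*}
\rho^3|\delta K|&\le C|\delta K|(|\alpha|^3+\nu)\le CN,\\
\rho^2|\delta K|&\le C|\delta K|(\alpha^2+\nu)\le C(N+|\delta a|),\\
|\delta T|&\le|s|+|\eta|\le C(N+\rho|\delta K|),\\
|\delta a|&\le|c_2|+C|\alpha\eta|\le C(N+\rho^2|\delta K|).
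\end{align*}
Also \eqref{eq:v} gives $\|\delta K\,v\|_W+\|\Delta_\eta v\|_W\le C|\delta K|\nu$, so Step 2 yields $\|r\|_W\le CN$. Since $\Delta_{\tilde T}x\to0$ on $J$, we have $r_{\rm sat}=r$ for large $k$. Step 3 now gives all five inequalities.
\end{proof}

\subsection{Calibration with Noisy Data}
\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The operation count is in Appendix~\ref{app:cost}. Choose $n_0$ so that $m\ge4$ and $h\le T_+-T_-$.

\emph{Step 1: noise in the loss.} Let
\[
\mathcal E=\sup_{\tilde\theta\in\Theta}\|\Phi_{\tilde\theta}[\bar y]-\Phi_{\tilde\theta}[x]\|_J,
\]
and add the corresponding quantity for $\Psi$ when $p=2$. We show that $\E\mathcal E\le C\varepsilon$. Every term of $\Phi$ is integrated at least once. It is therefore enough to bound the running integrals of $\bar y-x$ and $D(\bar y)-D(x)$.

Write $\bar y=x+\bar e+\bar\xi$, where $|\bar e|\le Bh+\beta$ and $\bar\xi$ is the block mean of the noise. The values of $\bar\xi$ on different blocks are independent centered Gaussians with variance at most $\sigma_m^2=4\sigma^2/m$. The form of $D$ gives
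\[
|D(\bar y)-D(x)+6\bar\xi\one_{x<0}|\le6|\bar e|+6|\bar\xi|\one\{|x|\le|\bar\xi|\}.
\]
The last term increases with $|\bar\xi|$. With $Z$ standard normal, Lemma~\ref{lem:jump}(ii) bounds its expected integral by
\[
6\,\E\big[\sigma_m|Z|\operatorname{meas}\{|x|\le\sigma_m|Z|\}\big]\le C/m .
\]
For $\chi=1$ or $\chi=\one_{x<0}$, the integral $\int_0^t\chi\bar\xi$ is monotone within each block and is a martingale at the block ends. Doob's inequality gives
\[
\E\max_t\Big|\int_0^t\chi\bar\xi\Big|^2\le4mh^2\sigma_m^2\le C/m^2 .
\]
The running integral of $\bar u-u$ is treated like that of $\bar y-x$, because $u$ is Lipschitz on $J$. The block containing $T_+$ adds only $O(h)$. Hence $\E\mathcal E\le C\varepsilon$.

\emph{Step 2: the residual of the output.} Choose a grid delay $T^\circ$ within $h$ of $T$. The candidate $\theta^\circ=(a,K,T^\circ)$ has a residual of size $O(h)$. By \eqref{eq:exact},
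\begin{equation}
\mathcal L(\hat\theta)\le\mathcal L(\theta^\circ)\le\mathcal E+Ch. \label{eq:oracle}
\end{equation}
The functions $\Phi_{\tilde\theta}[x]$ are uniformly bounded and uniformly Lipschitz. Their best cubic approximations on the grid are bounded on the grid, and so have bounded coefficients. Passing from the grid to $J$ therefore costs at most $Ch$. Thus every candidate satisfies
\begin{equation}
\|r\|_*\le\mathcal L(\tilde\theta)+\mathcal E+Ch. \label{eq:cert}
\end{equation}
For $\tilde\theta=\hat\theta$ we obtain $\E\|r\|_*\le C\varepsilon$.

\emph{Step 3: the parameters.} For $p=3$, \eqref{eq:s1} and the boundedness of $\Theta$ give $\E|\delta K|\le C\kappa$.

For $p=2$, \eqref{eq:oracle} also gives $\|\Psi_{\hat\theta}[x,u]\|_J\le2\mathcal E+Ch$. By \eqref{eq:exact}, $\|x''\|_*\,\E|\delta a|\le C\varepsilon$. Lemma~\ref{lem:jump}(i) shows that $\|x''\|_*>0$, and compactness makes this bound uniform. So $\E|\delta a|\le C\varepsilon$, and \eqref{eq:s2} gives $\E|\delta K|\le C\kappa$.

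In both settings, \eqref{eq:s3} and \eqref{eq:s4} give the rest of \eqref{eq:rates}. Finally, $x$ solves the equation of $\hat x$ with the added forcing $r_{\rm sat}$, and that equation is globally Lipschitz. Gr\"onwall's inequality and \eqref{eq:s5} give $\|\hat x-x\|_W\le C\|r\|_*$.
\end{proof}

The proof also supplies error bars that do not use the constant of Proposition~\ref{prop:stab}. Step 1 and \eqref{eq:oracle} give $\E\mathcal L(\theta^\circ)\le C_1\varepsilon$, where $C_1$ is obtained without compactness. By Markov's inequality, the candidates with loss at most $20C_1\varepsilon$ include $\theta^\circ$ with probability at least $0.95$. The ranges of $a$ and $K$ over this set require four more linear programs per delay.

\subsection{Optimality of the Rates}
The hardest records are the mismatched periodic motions studied in \cite{Just}. We construct them for the nonsmooth equation \eqref{eq:model} and then match the first two Taylor coefficients of two controllers. Matching moments in this way is familiar from lower bounds for mixture models \cite{Heinrich}.

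\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Constants may now depend on $x_0$. Fix $K\in(K_-,K_+)$. Shift $x_0$ so that it has a zero $z$ in the interior of the interval in (A3).

\emph{Step 1: a periodic record of amplitude $\rho$.} For $P_0$-periodic $X$ and $(\omega,\zeta)$ near $(1,0)$, consider
\begin{gather*}
\omega^3X'''+a_0\omega^2X''+\omega X'-D(X)\\
{}+bV_0+bK\Delta_\zeta X=0,\qquad X(z)=0 .
\end{gather*}
For each $\zeta$, the left sides define a map of $(X,\omega)$ from $W^{3,1}_{\rm per}\times\mathbb R$ to $L^1_{\rm per}\times\mathbb R$. Near $x_0$ all zeros of $X$ are simple, so $\one_{X<0}$ depends continuously on $X$ in $L^1$. The map is therefore differentiable in $(X,\omega)$, and both it and its derivative are jointly continuous in $(X,\omega,\zeta)$.

Let $\mathcal Aw=w'''+a_0w''+w'+6w\one_{x_0<0}$. The Floquet multipliers in (P) are those of $\mathcal Aw=0$. We have $\mathcal Ax_0'=0$ and $\mathcal A(tx_0')=3x_0'''+2a_0x_0''+x_0'$. The derivative at $(x_0,1,0)$ is thus
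\[
(w,\omega_1)\mapsto\big(\mathcal A(w+\omega_1tx_0'),\ w(z)\big),
\]
which is Fredholm of index zero. An element of its kernel gives a solution $y=w+\omega_1tx_0'$ of $\mathcal Ay=0$ with $y(t+P_0)=y(t)+\omega_1P_0x_0'(t)$. Algebraic simplicity forces $\omega_1=0$ and $w\in\mathbb Rx_0'$. Then $w(z)=0$ gives $w=0$.

The implicit function theorem yields a continuous branch $(X_\zeta,\omega_\zeta)$ through $(x_0,1)$. Put
\[
x(t)=X_\zeta(\omega_\zeta t),\quad \alpha=\zeta/\omega_\zeta,\quad T=P_0/\omega_\zeta+\alpha .
\]
Then $\Delta_Tx=\Delta_\alpha x$, so $x$ solves \eqref{eq:model} with $\theta=(a_0,K,T)$. As $\zeta\downarrow0$, $x\to x_0$ in $C^3[0,L]$, so the pair is admissible with a fixed margin. Its control amplitude is continuous in $\zeta$ and comparable to $\alpha$. It therefore takes every small value $\rho$, with $\alpha\asymp\rho$.

\emph{Step 2: competing records.} For $\tilde\theta\in\Theta$, let $\tilde x$ agree with $x$ for $t\le0$. For $t\ge0$, let it solve the equation with parameters $\tilde\theta$ and no limiter. Call its control $\tilde u$. With norms on $[0,L]$, Gr\"onwall's inequality gives
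\[
\|\tilde x-x\|_{C^3}\le C\|r\|,\qquad \|\tilde u-u\|\le C(\|r\|+|\delta a|).
\]
Let $c_0>0$ be a small constant. With $\eta$ as in \eqref{eq:eta}, the first competitor is
\[
\tilde K=K+c_0\kappa,\quad \tilde T=T+\eta,\quad \tilde a=a_0-bK\alpha\eta/2 .
\]
By periodicity, $\Delta_{\tilde T}x=\Delta_{\tilde\alpha}x$. The $x''$ term of \eqref{eq:taylor} cancels against $\delta a\,x''$, leaving $\|r\|\le Cc_0\kappa\rho^3$. Hence
\[
\|\tilde x-x\|_{C^3}\le Cc_0\kappa\rho^3,\qquad \|\tilde u-u\|\le Cc_0\kappa\rho^2 .
\]
As $\kappa\rho^p\le\varepsilon$, the recorded signals differ by at most $Cc_0\varepsilon$ in either setting. The parameters $K$, $T$ and $a$ differ by amounts comparable to $c_0\kappa$, $c_0\rho\kappa$ and $c_0\rho^2\kappa$.

The second and third competitors change only $T$, or only $a$, by $c_0\varepsilon$. They also change the signals by at most $Cc_0\varepsilon$.

Since $\varepsilon\le\rho\le\rho_0$, for small $c_0$ and $\rho_0$ all three competitors are admissible and have amplitude in $[\rho/2,2\rho]$. In particular, their limiters are inactive.

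\emph{Step 3: two-point comparison.} Give the competitor systematic errors equal to $-\beta/\varepsilon$ times the signal difference. These are at most $\beta$ in size when $Cc_0\le1$. The means of the observations then differ by at most $Cc_0n^{-1/2}$. The Kullback--Leibler divergence of the two Gaussian laws is at most $C^2c_0^2/\sigma^2$, which is below $\frac12$ for small $c_0$. By Pinsker's inequality, their total variation distance is at most $\frac12$.

Suppose a parameter differs by $\Lambda$ between the two laws. Integrating the triangle inequality against the smaller of the two densities shows that the two expected errors of any estimator sum to at least $\Lambda/2$. This is Le Cam's argument \cite{Tsybakov}. Applying it to the three competitors proves the theorem.
\end{proof}

\subsection{Remarks on the Comparison with SGD}
The iteration printed in \cite{Kabir} applies forward differences of fixed size, and a fixed learning rate, to a sum of squared errors $\mathcal J$. Its limits do not approach the true parameters as $n$ grows. This is so even with noiseless data, exact integration on $J$ and the true past.

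To see this, let $\theta$ be interior to $\Theta$, and suppose $0<|u|<V_0$ somewhere on $J$. Raising $K$ by the step $10^{-3}$ must change the voltage. Otherwise \eqref{eq:model} would leave $u$ unchanged, which is impossible where $0<|u|<V_0$. For $\tilde\theta$ near $\theta$ and large $n$, the loss after this step is therefore at least $cn$ for some $c>0$. On the other hand, $\mathcal J(\tilde\theta)\le Cn|\tilde\theta-\theta|^2$. So the forward difference in $K$ is positive on a ball about $\theta$ whose radius does not depend on $n$. The update map is continuous and has no fixed point in this ball, so no limit of the iteration lies there.

This bias may be small, and it can be repaired. Under (P), however, Theorem~\ref{thm:lower} shows that no repair, and no other method, beats the worst-case errors of Fig.~\ref{fig:alg} by more than a constant factor.

The results also separate waveform agreement from parameter accuracy. The calibrated model always reproduces the voltage to order $\varepsilon$. Yet when $\rho^p\le\varepsilon$, gains a fixed distance apart can fit equally well. For $\beta=0$, reaching a fixed small error in the gain takes on the order of $\rho^{-6}$ voltage samples, or $\rho^{-4}$ samples if the control is recorded. Calibration data are thus best collected while the control is still large.

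\section{Limitations}
We ran no simulations and did not reanalyze the 284 points of \cite{Kabir}, so we claim no numerical improvement on that data set. The constant in Proposition~\ref{prop:stab} comes from compactness and is not explicit. The rates concern denser sampling of a record of fixed length, at a fixed noise level. We assume an ideal diode, an inactive limiter, no process noise and a delay range of width at most one. Hypothesis (P) is assumed and not verified for particular component values. It is needed only for optimality, and not for Theorem~\ref{thm:upper}.

\section{Future Work}
Several extensions remain open:
\begin{itemize}
\item Make the stability constant explicit and find its dependence on the record length.
\item Allow saturation during the record.
\item Estimate the diode slope and the time scale as well.
\item Verify (P) by interval arithmetic, and test the algorithm on hardware.
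\end{itemize}

\appendices
\section{Computational Cost}\label{app:cost}
Forming the block means takes $O(n)$ operations. There are $O(m)$ trial delays. Each is a multiple of $h$, so all integrands in $\Phi$ and $\Psi$ are step functions on the same blocks. Their iterated integrals are found exactly by one pass over the blocks, in $O(m)$ operations.

Each linear program has $O(m)$ constraints and seven variables: $\tilde a$, $\tilde K$, the four coefficients of $\pi$ and the loss value. Megiddo \cite{Megiddo} proved that a linear program with a fixed number of variables can be solved in a number of arithmetic operations linear in the number of constraints. The total is
\[
O(n)+O(m)\cdot O(m)=O(n).
\]
This is the order of one evaluation of the loss in \cite{Kabir}, whose method uses six simulations per iteration and has no bound on the number of iterations needed.

\begin{thebibliography}{99}
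\bibitem{Cuomo} K. M. Cuomo and A. V. Oppenheim, ``Circuit implementation of synchronized chaos with applications to communications,'' \emph{Phys. Rev. Lett.}, vol. 71, p. 65, 1993.
\bibitem{OGY} E. Ott, C. Grebogi, and J. A. Yorke, ``Controlling chaos,'' \emph{Phys. Rev. Lett.}, vol. 64, p. 1196, 1990.
\bibitem{Pyragas} K. Pyragas, ``Continuous control of chaos by self-controlling feedback,'' \emph{Phys. Lett. A}, vol. 170, p. 421, 1992.
\bibitem{Just} W. Just, D. Reckwerth, J. M\"ockel, E. Reibold, and H. Benner, ``Delayed feedback control of periodic orbits in autonomous systems,'' \emph{Phys. Rev. Lett.}, vol. 81, p. 562, 1998.
\bibitem{Sprott} J. C. Sprott, ``Simple chaotic systems and circuits,'' \emph{Am. J. Phys.}, vol. 68, p. 758, 2000.
\bibitem{Kiers} K. Kiers, D. Schmidt, and J. C. Sprott, ``Precision measurements of a simple chaotic circuit,'' \emph{Am. J. Phys.}, vol. 72, p. 503, 2004.
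\bibitem{Kabir} A. Kabir, O. Morshed, O. Kabir, J. Hira, and C. Hult, ``Stochastic gradient-descent calibration of Pyragas delayed-feedback control for chaos suppression in the Sprott circuit,'' arXiv:2506.06639, 2025.
\bibitem{Stephany} R. Stephany, ``DDE-Find: Learning delay differential equations from noisy, limited data,'' arXiv:2405.02661, 2024.
\bibitem{Zhao} Y. Zhao and S. W. K. Wong, ``Inference for delay differential equations using manifold-constrained Gaussian processes,'' \emph{Statistica Sinica}, doi:10.5705/ss.202024.0213.
\bibitem{Furtat} I. Furtat and Y. Orlov, ``Adaptive identification of nonlinear time-delay systems using output measurements,'' arXiv:2005.01943, 2020.
\bibitem{Boussard} J. Boussard, A. Debouchage, and T. Saulus, ``Identifiability guarantees for drivers and dynamics of delayed physical systems,'' arXiv:2609.37944, 2026.
\bibitem{Dattner} I. Dattner and C. A. J. Klaassen, ``Optimal rate of direct estimators in systems of ordinary differential equations linear in functions of the parameters,'' \emph{Electron. J. Stat.}, vol. 9, p. 1939, 2015.
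\bibitem{Bortz} D. M. Bortz, D. A. Messenger, and V. Dukic, ``Direct estimation of parameters in ODE models using WENDy,'' \emph{Bull. Math. Biol.}, vol. 85, art. 110, 2023.
\bibitem{Ollivier} F. Ollivier, S. Moutaouakil, and B. Sadik, ``Une m\'ethode d'identification pour un syst\`eme lin\'eaire \`a retards,'' arXiv:math/0701845, 2007.
\bibitem{Orlov} Y. Orlov, L. Belkoura, J.-P. Richard, and M. Dambrine, ``On identifiability of linear time-delay systems,'' \emph{IEEE Trans. Autom. Control}, vol. 47, no. 8, 2002.
\bibitem{Ding} M.-H. Ding, H. Liu, and C. W. K. Lo, ``Identifying unknown time delay and spatially varying coefficients in a reaction-diffusion equation from boundary measurements,'' arXiv:2609.10222, 2026.
\bibitem{Heinrich} P. Heinrich and J. Kahn, ``Strong identifiability and optimal minimax rates for finite mixture estimation,'' \emph{Ann. Statist.}, vol. 46, p. 2844, 2018.
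\bibitem{Tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{Megiddo} N. Megiddo, ``Linear programming in linear time when the dimension is fixed,'' \emph{J. ACM}, vol. 31, p. 114, 1984.
\end{thebibliography}

\end{document}
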